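\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Sharp Stiebitz-type bounds for partitions of multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a multigraph with at least four vertices, let $\mu_G(v)$ be the largest multiplicity of an edge at $v$, and let $a,b:V(G)\to\mathbb N\setminus\{0,1\}$. Zeng and Zu proved that if no edge lies on two cycles of length three or four, then the condition $d_G(v)\ge a(v)+b(v)+2\mu_G(v)-3$ yields a partition $(X,Y)$ of $V(G)$ with $d_X\ge a$ on $X$ and $d_Y\ge b$ on $Y$. We show that $d_G(v)\ge a(v)+b(v)+\mu_G(v)-2$ is enough. We also extend this to arbitrary multigraphs: it suffices to raise the bound by one at the ends of each edge lying on two such cycles, and to $a(v)+b(v)+2\mu_G(v)-1$ at the vertices lying in a copy of $K_4^-$. Each of the three bounds is best possible for every value of the multiplicity.
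\end{abstract}

\section{Introduction}
Our graphs are finite and undirected, with parallel edges allowed and loops forbidden. For distinct vertices $u,v$ of a graph $G$, let $\mu_G(u,v)$ count the edges between them, and put $\mu_G(v)=\max_{u\ne v}\mu_G(u,v)$. For $X\subseteq V(G)$, let $d_X(v)$ count the edges from $v$ to $X\setminus\{v\}$, and put $d_G(v)=d_{V(G)}(v)$. Cycles and other subgraphs are always taken in the underlying simple graph. A \emph{short cycle} is a triangle or a quadrilateral. An edge is \emph{shared} if it lies on two different short cycles, and a vertex is \emph{crowded} if it is an end of a shared edge. For instance, all vertices of $K_4^-$, the graph $K_4$ with one edge deleted, are crowded. A set $C\subseteq V(G)$ is \emph{closed} if no vertex outside $C$ has two distinct neighbors in $C$. An edge \emph{generates} $G$ if $V(G)$ is the only closed set containing both its ends. We write $\mathbb N=\{0,1,2,\dots\}$.

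Given $a,b:V(G)\to\mathbb N$, a partition $(X,Y)$ of $V(G)$ into nonempty sets is \emph{$(a,b)$-feasible} if $d_X(x)\ge a(x)$ for all $x\in X$ and $d_Y(y)\ge b(y)$ for all $y\in Y$. Settling a conjecture of Thomassen \cite{Tho}, Stiebitz \cite{Sti} showed that a simple graph has such a partition whenever $d_G\ge a+b+1$. The bound drops to $a+b$ for triangle-free graphs (Kaneko \cite{Kan}, for constant $a,b\ge1$). For $a,b\ge2$ it drops to $a+b-1$ under the restrictions on short cycles considered by Diwan \cite{Diw}, Liu and Xu \cite{LX1}, and Ma and Yang \cite{MY}. Following work of Ban \cite{Ban} on weighted graphs, Schweser and Stiebitz allowed parallel edges.

\begin{theorem}[Schweser and Stiebitz \cite{SS}]\label{SS}
Let $G$ be a graph with at least four vertices and no isolated vertex, and let $a,b:V(G)\to\mathbb N\setminus\{0\}$. Then $G$ has an $(a,b)$-feasible partition if $d_G\ge a+b+2\mu_G-1$, and also if $G$ is $K_4^-$-free and $d_G\ge a+b+2\mu_G-2$.
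\end{theorem}

Liu and Xu \cite{LX2} lowered the bound by one more for triangle-free graphs without shared edges. Zeng and Zu then unified this result with those of \cite{Diw,LX1,MY}.

\begin{theorem}[Zeng and Zu \cite{ZZ}]\label{ZZ}
Let $G$ be a graph without shared edges, and let $a,b:V(G)\to\mathbb N\setminus\{0,1\}$. If $d_G\ge a+b+2\mu_G-3$, then $G$ has an $(a,b)$-feasible partition.
\end{theorem}

For simple graphs, later work lets the bound depend on the position of the vertex. Furuya et al.\ (we quote their result from \cite{WLWS}) showed that $a+b-1$ suffices for $a,b\ge2$, provided that $a+b+1$ is required at the ends of edges common to two short cycles. Wei, Liu, Wu and Stani\'c \cite{WLWS} gave conditions of a similar kind between $a+b$ and $a+b+1$, extending results of Hou, Ma, Yu and Zhang \cite{HMYZ}.

All the multigraph bounds above contain the term $2\mu_G$. We show that the factor $2$ is needed only at vertices lying in a copy of $K_4^-$, and we find the best bound at the other vertices.

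\begin{theorem}\label{main}
Let $G$ be a graph with at least four vertices, and let $a,b:V(G)\to\mathbb N\setminus\{0\}$. Suppose that
\begin{enumerate}
\item[\rm(i)] $d_G(v)\ge a(v)+b(v)+\mu_G(v)-2$ for every vertex $v$, with $a(v),b(v)\ge2$ whenever equality holds;
\item[\rm(ii)] $d_G(v)\ge a(v)+b(v)+\mu_G(v)-1$ for every crowded vertex $v$;
\item[\rm(iii)] either no edge generates $G$, or $d_G(v)\ge a(v)+b(v)+2\mu_G(v)-1$ for every vertex $v$ lying in a copy of $K_4^-$.
\end{enumerate}
Then $G$ has an $(a,b)$-feasible partition.
\end{theorem}

\begin{corollary}\label{cor}
A graph $G$ with at least four vertices has an $(a,b)$-feasible partition in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $G$ has no shared edge, $a,b\ge2$ and $d_G\ge a+b+\mu_G-2$;
\item[\rm(ii)] $G$ is $K_4^-$-free or is generated by no edge, $a,b\ge1$ and $d_G\ge a+b+\mu_G-1$.
\end{enumerate}
\end{corollary}

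The hypothesis of Theorem \ref{ZZ} gives every vertex at least three neighbors. Hence Theorem \ref{main} contains Theorems \ref{SS} and \ref{ZZ}, and Corollary \ref{cor} improves the last two multigraph bounds by $\mu_G(v)-1$ at every vertex $v$. The use of crowded vertices follows Furuya et al.; for $K_4^-$-free simple graphs we replace their $a+b+1$ by $a+b$. We do not recover the results of \cite{HMYZ,WLWS} that concern $K_{2,3}$.

All three bounds in Theorem \ref{main} are tight for every multiplicity $m\ge1$. Write $mF$ for the graph obtained from a simple graph $F$ by giving each edge multiplicity $m$.
\begin{itemize}
\item For (i), let $F$ be any connected graph of minimum degree at least two, of any girth. Take $G=mF$, $a=2$ and $b=d_G-m+1$, so that $d_G=a+b+\mu_G-3$. In any partition $(X,Y)$, some $y\in Y$ has a neighbor in $X$, and then $d_Y(y)<b(y)$. Taking $a=1$ instead shows that the requirement $a,b\ge2$ in (i) is needed.
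\item For (ii), take $G=mK_{2k-1,2k-1}$ with $k\ge2$ and $a=b=m(k-1)+1$, so that $d_G=a+b+\mu_G-2$. Each part would need $k$ vertices from each color class.
\item For (iii), take $G=mK_{2k+1}$ with the same $a,b$, so that $d_G=a+b+2\mu_G-2$. Each part would need $k+1$ vertices.
\end{itemize}
Finally, $mK_3$ with $m\ge2$ and $a=b=2$ shows that four vertices are needed. The first example has $a=2$, and we do not know whether (i) can be relaxed when $\mu_G\ge2$ and both $a$ and $b$ are large compared with $\mu_G$.

\section{Notations and Propositions}
From now on, $G,a,b$ satisfy the hypotheses of Theorem \ref{main}, and we suppose for a contradiction that $G$ has no $(a,b)$-feasible partition. We put $V=V(G)$ and drop the subscript $G$. We write $u\sim v$ for adjacency, $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. The signs $+$ and $-$ denote adding and deleting vertices or sets of vertices.

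Call $v$ \emph{tight} if $d(v)=a(v)+b(v)+\mu(v)-2$. A tight vertex is not crowded and has $a(v),b(v)\ge2$. An isolated vertex would be tight with $a(v)=b(v)=1$, so there is none. Hence $\mu(v)\ge1$ and $d(v)\ge a(v)+b(v)-1$ for all $v$. Define
\[
\theta(v)=\begin{cases}a(v)-1&\text{if $v$ is tight},\\ a(v)-\frac12&\text{otherwise},\end{cases}
\qquad\qquad g_X(v)=d_X(v)-\theta(v).
\]
Thus $g_\emptyset(v)<0$, and $g_X(v)>0$ if and only if $d_X(v)\ge a(v)$. We will constantly use two further facts: \emph{if $g_X(v)=0$ for some $X$, then $v$ is tight}; and deleting one vertex from $X$ lowers $g_X(v)$ by at most $\mu(v)$. The hypotheses give
\begin{equation}\label{slack}
d(v)-\mu(v)\ge\theta(v)+b(v)-1\quad\text{and}\quad d(v)-\mu(v)\ge\max\{a(v),b(v)\}.
\end{equation}
If the underlying simple graph were a quadrilateral, then by \eqref{slack} two disjoint adjacent pairs would form a feasible partition. So it is not a quadrilateral.

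\begin{proposition}\label{cycles}
An edge with a tight end lies on at most one short cycle. A triangle with a tight vertex, or a quadrilateral with two opposite tight vertices, is chordless, and its vertex set is closed and different from $V$.
\end{proposition}
\begin{proof}
The first statement holds because tight vertices are not crowded. An outside vertex with two neighbors on the triangle would put the tight vertex in a $K_4^-$. No edge of the quadrilateral is shared, whereas a chord, or an outside vertex with two neighbors on it, would create a second short cycle through one of its edges. Neither cycle spans $G$, since $|V|\ge4$ and the underlying graph is not a quadrilateral.
\end{proof}

A \emph{core} is a nonempty set $X$ with $g_X(v)>0$ for all $v\in X$. A set is \emph{degenerate} if it contains no core. A vertex $x\in X$ is \emph{loose} in $X$ if $g_X(x)\le0$; such a vertex lies in no core contained in $X$. We say that $X$ \emph{forces} $y$ if $y\notin X$ and $g_X(y)\ge\mu(y)$. The next proposition is the extension argument of Stiebitz \cite{Sti} (see also \cite{SS}).

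\begin{proposition}\label{force}
If $X\ne V$ is not degenerate, then some $y\notin X$ has $d_{V-X}(y)\le b(y)-1$. In particular, $X$ forces a vertex.
\end{proposition}
\begin{proof}
Suppose that $d_{V-X}\ge b$ on $V-X$, and let $P$ be a maximal core in $X$. Each $y\in X-P$ has $d_P(y)\le a(y)-1$, and hence $d_{V-P}(y)\ge b(y)$. So $(P,V-P)$ is feasible, a contradiction. By \eqref{slack}, the vertex $y$ in the statement has $g_X(y)\ge d(y)-b(y)+1-\theta(y)\ge\mu(y)$.
\end{proof}

A set $X$ is \emph{live} if there are distinct $y_1,\dots,y_k\notin X$, with $k\ge0$, such that $g_{X+y_1+\dots+y_{i-1}}(y_i)\ge0$ for all $i$ and $X+y_1+\dots+y_k$ is not degenerate. Supersets of live sets are live. A nonempty set $R$ is \emph{ample} if $d_R(y)\ge\theta(y)+b(y)-1$ for all $y\in R$.

\begin{proposition}\label{ample}
\begin{enumerate}
\item[\rm(i)] Every ample set is a core. If $C\ne V$ is closed, then $V-C$ is ample.
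\item[\rm(ii)] For every edge $uv$, some ample set contains neither $u$ nor $v$.
\item[\rm(iii)] If $R$ is ample and $X\cup(V-R)$ is not degenerate, then $X$ is live.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) In an ample set $R$ we have $g_R(y)\ge b(y)-1\ge0$. The value $0$ is impossible, since it would make $y$ tight with $b(y)=1$. The second statement follows from \eqref{slack}.

(ii) If $uv$ does not generate $G$, use (i). Otherwise every triangle through $uv$ fails to be closed, so every common neighbor $y$ of $u$ and $v$ lies in a $K_4^-$. By hypothesis (iii) of Theorem \ref{main}, such a vertex has $d_{V-u-v}(y)\ge a(y)+b(y)-1$. Together with \eqref{slack}, this shows that $V-u-v$ is ample.

(iii) By Proposition \ref{force}, we can list $R\setminus X$ as $y_1,\dots,y_k$ so that each $y_i$ sends at most $b(y_i)-1$ edges to later vertices. As $R$ is ample, $y_i$ sends at least $\theta(y_i)$ edges to $X+y_1+\dots+y_{i-1}$. The final set contains the core $R$.
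\end{proof}

We use the following variant of the weight function of \cite{Sti}:
\[
\omega(X)=\sum_{v\in X}\theta(v)-|E(G[X])|,\qquad\text{so that}\qquad \omega(X+y)=\omega(X)-g_X(y)\ \text{ for } y\notin X.
\]
Degenerate live sets exist: $V$ is a core, and we may delete a vertex from a minimal core. Let $\mathscr H$ be the family of degenerate live sets of minimum weight. A set $Y$ disjoint from $X$ is \emph{free over} $X$ if it has an ordering $y_1,\dots,y_k$ with $g_{X+y_1+\dots+y_{i-1}}(y_i)=0$ for all $i$. All vertices of a free set are tight. An independent set $Y$ disjoint from $X$ is free over $X$ exactly when $g_X=0$ on $Y$.

\begin{proposition}\label{H}
Let $H\in\mathscr H$. Then $H$ has a loose vertex, and the following hold.
\begin{enumerate}
\item[\rm(i)] If $Y$ is free over $H$, then $H+Y\in\mathscr H$.
\item[\rm(ii)] If $y\notin H$ and $g_H(y)>0$, then $H+y$ is not degenerate.
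\item[\rm(iii)] If $x$ is loose in $H$ and $H-x$ is live, then $g_H(x)=0$ and $H-x\in\mathscr H$.
\end{enumerate}
\end{proposition}
\begin{proof}
The empty set is not live because $g_\emptyset<0$. So $H$ is nonempty and degenerate, and has a loose vertex. Adding a vertex with $g=0$ creates no core and does not change the weight, which gives (i). In (ii), $H+y$ is live and has smaller weight than $H$. In (iii), $H-x$ is degenerate and has weight $\omega(H)+g_H(x)\le\omega(H)$.
\end{proof}

\section{Proof of Theorem \ref{main}}
A \emph{star} is a triple $(H,U,v)$ such that $H\in\mathscr H$, $v\notin H$, the set $U\subseteq N(v)$ is free over $H$, and $g_{H+U}(v)>0$. By Proposition \ref{H}, the set $H+U+v$ is then not degenerate. Stars exist: start from a member of $\mathscr H$, follow a sequence showing that it is live up to the first vertex with $g>0$, and take $U=\emptyset$. Let $\kappa$ be the least value of $|H|$ over all stars, and call a star \emph{minimum} if $|H|=\kappa$.

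Our plan is to replace $U$ by a set containing no neighbor of some loose vertex of $H$, so that this vertex can be deleted from $H$. The attempt may fail, but then it produces a configuration that we call a fork. We finish by showing that every fork leads to another one with smaller multiplicities.

\begin{claim}\label{delete}
Let $(H,U,v)$ be a star and let $x$ be loose in $H$. If $x$ has no neighbor in $U+v$, then $(H-x,U,v)$ is a star. If $x\sim v$, then $(H-x,U+x,v)$ is a star.
\end{claim}
\begin{proof}
By Proposition \ref{H}(iii), in both cases it suffices to show that $H-x$ is live. In the first case $x$ is loose in $H+U+v$, so $H-x+U+v$ is not degenerate. Since $U$ is free over $H-x$ and $g_{H-x+U}(v)>0$, the set $H-x$ is live.

Now let $x\sim v$. If $x$ has no neighbor in $U$, put $U'=U$ and let $R$ be an ample set missing $x$ and $v$. If $x$ has a neighbor $r\in U$, then the triangle $xvr$ is closed, so no vertex of $U-r$ is adjacent to $x$ or $r$. Here we put $U'=U-r$ and $R=V-x-v-r$. Either way $U'$ is free over $H-x$, and $(H-x+U')\cup(V-R)$ contains $H+U+v$. By Proposition \ref{ample}(iii), $H-x+U'$ is live, and hence so is $H-x$.
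\end{proof}

\begin{claim}\label{min}
Let $H\in\mathscr H$ with $|H|=\kappa$.
\begin{enumerate}
\item[\rm(i)] If $(H,U,v)$ is a star, then every loose vertex of $H$ is nonadjacent to $v$ and has a neighbor in $U$.
\item[\rm(ii)] Every $y\notin H$ has $g_H(y)\le0$, and the vertices outside $H$ with $g_H=0$ are pairwise nonadjacent.
\end{enumerate}
\end{claim}
\begin{proof}
Part (i) follows from Claim \ref{delete} and the choice of $\kappa$. If $g_H(y)>0$, then the star $(H,\emptyset,y)$ violates (i). If $y\sim y'$ and $g_H(y)=g_H(y')=0$, then $(H,\{y\},y')$ and $(H,\{y'\},y)$ are stars. By (i), a loose vertex of $H$ is both adjacent and nonadjacent to $y$.
\end{proof}

\begin{claim}\label{quad}
Let $H\in\mathscr H$ with $|H|=\kappa$, and let $vusu'$ be a quadrilateral disjoint from $H$ with $g_H(u)=g_H(u')=0$. If $u$ is adjacent to a loose vertex $x$ of $H$, then $H+u+u'$ does not force $s$.
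\end{claim}
\begin{proof}
Suppose that it does. By Proposition \ref{cycles}, the quadrilateral is chordless and $Q=\{v,u,s,u'\}$ is closed. So $u$ is the only neighbor of $x$ in $Q$. Let $S$ consist of those of $s,v$ that are forced by $H+u+u'$. Each $q\in S$ has $g_{H+u'}(q)\ge0$. In fact $g_{H+u'}(q)=0$, as otherwise the star $(H,\{u'\},q)$ violates Claim \ref{min}(i).

The set $X=H+u+u'+S$ is not degenerate by Proposition \ref{H}. Also $X\ne V$, because the core $V-Q$ is not contained in $H$. So $X$ forces a vertex $y$. Since $s\not\sim v$, the definition of $S$ gives $y\notin Q$. Thus $y$ has at most one neighbor in $Q$, and $g_H(y)\ge0$. By Claim \ref{min}(ii), $g_H(y)=0$ and $y$ is adjacent to neither $u$ nor $u'$. Hence $y$ has a neighbor $q\in S$. Moreover $y\not\sim x$, since otherwise $yquxy$ is a second short cycle through $qu$.

Now $(H+u',\{q\},y)$ is a star, and Claim \ref{delete} shows that $H'=H+u'-x$ belongs to $\mathscr H$. But $|H'|=\kappa$, $q\sim y$ and $g_{H'}(q)=g_{H'}(y)=0$, contrary to Claim \ref{min}(ii).
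\end{proof}

Let $c\in\{1,2\}$. A \emph{fork of order $c$} is a star $(H,U,z)$ with $|H|=\kappa+c-1$ and $U$ independent, together with distinct \emph{tips} $t_1,\dots,t_c\in U$ and \emph{feet} $y_1,\dots,y_c$. Each foot $y_i$ is a loose vertex of $H$ whose only neighbor in $U$ is $t_i$. When $c=2$ we also require that $y_1\not\sim y_2$ and, for $i=1,2$, that
\begin{equation}\label{two}
N(y_i)\cap N[z]=\{t_i\},\qquad g_{H+U-t_i}(z)=0,\qquad \mu(z)\le\mu(t_i).
\end{equation}
The \emph{cost} of the fork is $\sum_{i=1}^c3^{\mu(t_i)}$.

In the next two claims, $(H,U,v)$ is a minimum star, $x$ is loose in $H$, and $u\in U$ is a neighbor of $x$. Put $A=\{v,p\}$ if $uv$ lies on a triangle $uvp$ with $p\notin H$ and $g_{H+u}(p)\ge0$, and put $A=\{v\}$ otherwise. Let $U_v=U$ and $U_p=\{u\}$.

\begin{claim}\label{fork}
There are a fork of some order $c$, with tips $t_i$ and feet $y_i$, and distinct vertices $q_1,\dots,q_c\in A$, such that for each $i$:
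\begin{enumerate}
\item[\rm(i)] $t_i$ and $y_i$ lie outside $H+A$ and are nonadjacent to $x$, and $g_H(y_i)=g_{H+y_i}(t_i)=0$;
\item[\rm(ii)] $t_i\sim q_i$, and $y_i$ has a neighbor in $A$;
\item[\rm(iii)] either $\mu(t_i,q_i)=\mu(t_i)$, or $q_i=v$ and $t_i\in U$.
\end{enumerate}
\end{claim}
\begin{proof}
The edge $uv$ lies on at most one short cycle. If it lies on a triangle $uvp$, or on a quadrilateral $vusu'$ with $u'$ tight, let $C$ be the vertex set of that cycle. Otherwise let $C=\{u,v\}$. In each case $C$ is closed and $C\ne V$. We note the following.
\begin{itemize}
\item[$(*)$] If $q\in C$ is adjacent to $u$ and to a tight vertex $y\notin C$, then $q$ is the only common neighbor of $u$ and $y$.
\end{itemize}
Indeed, another common neighbor gives a quadrilateral through $uq$ in which $y$ is opposite to $u$. This makes $uq$ shared if $|C|\ge3$, and contradicts the choice of $C$ if $|C|=2$.

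\smallskip
\emph{Step 1: adding forced vertices.} We grow a set $D\subseteq C\setminus H$ and an ordered set $Y\subseteq V-C$, keeping $Y$ free over $H$ and $H+D+Y$ nondegenerate. Each vertex of $Y$ will have exactly one neighbor in $C$, called its \emph{anchor}, and this neighbor will lie in $D$. Start with $D=(U\cap C)+v$ and $Y=U\setminus C$. These have the required properties because $C$ is closed.

The degenerate set $H+Y$ does not contain the core $V-C$. So $H+D+Y\ne V$, and this set forces a vertex $z$. If $z\in C$, add it to $D$. If $z\notin C$, then $z$ has at most one neighbor in $D$, so $g_{H+Y}(z)\ge0$. If equality holds, then $z$ has a neighbor $q\in D$ with $\mu(z,q)=\mu(z)$, and we append $z$ to $Y$. Repeat until $z\notin C$ and $g_{H+Y}(z)>0$; this must eventually happen. From now on $D,Y,z$ denote the final values. Observe that a vertex added to $D$ has no neighbor in $Y$ at the moment it is added.

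\smallskip
\emph{Step 2: all anchors lie in $A$.} Suppose that $C$ is a triangle and $p\in D$. If $p\in U$, then $u$ is its only neighbor in $U$. Otherwise $p$ was forced by $H+u+v$. Either way $g_{H+u}(p)\ge0$, so $p\in A$.

If $C$ is not a triangle, then $u$ has no neighbor in $U$, so $g_H(u)=0$. Suppose that $C$ is a quadrilateral. If $u'\in U$, then likewise $g_H(u')=0$. If $u'$ is added to $D$ while $s\notin D$, then it is forced by $H+v$, and again $g_H(u')=0$ by Claim \ref{min}(ii). It follows that $s$ is never added to $D$. Indeed, if $u'\in D$ at that moment, then Claim \ref{quad} is violated. If not, then $g_H(s)\ge0$ and $s\sim u$, contrary to Claim \ref{min}(ii).

Thus $D\subseteq N[q]$ for each $q\in A$, and it remains to exclude the anchors $u$ and $u'$. Let $y$ be the first vertex of $Y$ with such an anchor $q$. No earlier vertex of $Y$ is adjacent to $y$. This follows from $(*)$ if $q=u$, and from the fact that $u'v$ is not shared if $q=u'$. So $g_H(y)=0$, and $g_H(q)\ne0$ by Claim \ref{min}(ii). Hence $C$ is a triangle, $q=u$, and $p$ precedes $u$ in $U$, so that $g_H(p)=g_{H+p}(u)=0$. Then $(H,\{p,y\},u)$ is a star with $x\sim u$, contrary to Claim \ref{min}(i).

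\smallskip
\emph{Step 3: the fork.} By $(*)$, the vertex $x$ has no neighbor in $Y$. Any edge inside $Y$ lies on a short cycle formed by its ends and their anchors. As the vertices of $Y$ are tight, each has at most one neighbor in $Y$. Call $t\in Y$ a \emph{top} if it has an earlier neighbor $t^-$ in $Y$. Then $g_H(t^-)=g_{H+t^-}(t)=0$, and $g_H=0$ at all vertices of $Y$ other than tops.

Let $Z=N(z)\cap Y$. It contains a top, since otherwise $(H,Z,z)$ is a star violating Claim \ref{min}(i). Let $t\in Z$ be a top with anchor $q$. The edges $tq$ and $tt^-$ lie on a short cycle that misses $z$, and hence on no short cycle containing $z$. Therefore
\begin{equation}\label{only}
N(z)\cap N[q]=\{t\}\qquad\text{and}\qquad N(t^-)\cap N[z]=\{t\}.
\end{equation}
It follows that $Z$ is independent and that its tops have distinct anchors. Also $z$ has no neighbor in $D$, so $g_{H+Z}(z)\ge\mu(z)$.

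If $Z$ has two tops $t_1,t_2$, then $Z=\{t_1,t_2\}$ by \eqref{only}, and $g_{H+t_i}(z)\ge0$ for both $i$. If one of these values is positive, replace $Z$ by the corresponding $\{t_i\}$. Otherwise both are zero, and $\mu(z)\le\mu(z,t_i)\le\mu(t_i)$ for both $i$.

Now let $t_1,\dots,t_c$ be the tops in $Z$, let $q_i$ be the anchor of $t_i$, and put $y_i=t_i^-$ and $H'=H+y_1+\dots+y_c$. Then $(H',Z,z)$ is a star, and $x$ is loose in $H'$. By Claim \ref{delete}, either $(H'-x,Z,z)$ or $(H'-x,Z+x,z)$ is a star, according as $x\not\sim z$ or $x\sim z$. By the preceding paragraphs, it is a fork with tips $t_i$ and feet $y_i$ satisfying (i) and (ii). Property (iii) comes from Step 1.
\end{proof}

\begin{claim}\label{light}
Let $q\in A$. If $q=v$, assume that $U$ is independent and that $u$ is the only neighbor of $x$ in $U$. Let $y,t\in N(q)\setminus H$ be adjacent vertices, both nonadjacent to $x$, with $g_H(y)=g_{H+y}(t)=0$. Then $\mu(t,q)<\mu(u)$.
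\end{claim}
\begin{proof}
As $y$ and $t$ are tight, each is the only neighbor of the other in $N(q)$. We have $y,t\ne u$ and $g_H(t)<0$, so $t\notin U_q$. The set $W=(U_q-u)\cup\{y,t\}\subseteq N(q)$ is free over $H$ and contains no neighbor of $x$. By Claim \ref{min}(i), $g_{H+W}(q)\le0$. On the other hand,
\[
g_{H+W}(q)>\mu(t,q)-\mu(u,q).
\]
For $q=v$ this holds because $g_{H+U}(v)>0$. For $q=p$ it holds because $g_{H+u}(p)\ge0$ and $\mu(y,p)\ge1$. Hence $\mu(t,q)<\mu(u,q)\le\mu(u)$.
\end{proof}

Forks exist by Claims \ref{min} and \ref{fork}. Choose one of minimum cost.

\medskip
\textbf{Case 1.} The fork has order $1$.

Denote it by $(H,U,v)$, with foot $x$ and tip $u$. It is a minimum star, so Claims \ref{fork} and \ref{light} apply. Since $2\cdot3^{\mu(u)-1}<3^{\mu(u)}$, the fork given by Claim \ref{fork} has a tip $t$ with $\mu(t)\ge\mu(u)$. Let $y$ be its foot and $q\in A$ the associated vertex. Since $g_H(t)<0$ and $U$ is independent, we have $t\notin U$, and so $\mu(t,q)=\mu(t)$.

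Claim \ref{light} now gives $y\not\sim q$. Hence $A=\{q,q'\}$ with $y\sim q'$. The edge $qq'$ lies on the triangle $uqq'$ and on the quadrilateral $qtyq'$, so neither $q$ nor $q'$ is tight. In particular $g_{H+U_q}(q)>0$.

The edge $tq$ lies on no short cycle other than $qtyq'$, so neither $t$ nor $y$ has a neighbor in $U_q-u$. Thus $U'=U_q-u+t$ is independent and free over $H+y$. As $\mu(t,q)\ge\mu(u,q)$, the triple $(H+y,U',q)$ is a star. The vertex $x$ is loose in $H+y$ and has no neighbor in $U'+q$, the triangle $uqq'$ being closed. By Claim \ref{delete}, $(H+y-x,U',q)$ is a minimum star.

Apply Claim \ref{fork} to this star, with the loose vertex $y$ and its neighbor $t$. Since $tq$ lies on no triangle, we get a fork of order $1$ whose tip $t^*$ and foot $y^*$ both lie in $N(q)$ and are nonadjacent to $y$. As before, $t^*\notin U'$, so $\mu(t^*,q)=\mu(t^*)$.

Neither $t^*$ nor $y^*$ equals $x$, because $x\not\sim q$. Neither equals $u$, because the only neighbor of $u$ in $N(q)$ is $q'$, which is not tight. Neither is adjacent to $x$, because $uq$ lies on no quadrilateral. Consequently $y^*,t^*\notin H$ and $g_H(y^*)=g_{H+y^*}(t^*)=0$. Claim \ref{light}, applied to the original star, gives $\mu(t^*)<\mu(u)$. This contradicts the minimality of the cost.

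\medskip
\textbf{Case 2.} The fork has order $2$.

Denote it by $(H,U,z)$, with tips $t_1,t_2$ and feet $y_1,y_2$. By \eqref{two}, $z$ is tight. The following claim holds for every fork of order $2$ and minimum cost.

\begin{claim}\label{both}
If $(H,I,w)$ is a star with $I\subseteq U$, then $t_1,t_2\in I$.
\end{claim}
\begin{proof}
Suppose that $t_2\notin I$. Then $y_2$ has no neighbor in $I$. Claim \ref{delete} gives a minimum star $(H-y_2,I',w)$, where $I'$ is $I$ or $I+y_2$, and $I'$ is independent. By Claim \ref{min}(i), the loose vertex $y_1$ has a neighbor in $I'$, and this can only be $t_1$. We have found a fork of order $1$ and cost $3^{\mu(t_1)}$, a contradiction.
\end{proof}

\begin{claim}\label{choice}
The fork can be chosen so that $H+U+z$ forces a vertex that is nonadjacent to at least one tip.
\end{claim}
\begin{proof}
The degenerate set $H+U$ does not contain the core $V-z$. So $H+U+z\ne V$, and this set forces a vertex $s$. We may assume that $s$ is adjacent to both tips. By Proposition \ref{cycles}, the quadrilateral $zt_1st_2$ is chordless and its vertex set $Q$ is closed. Hence $t_1,t_2$ are the only neighbors of $s$ in $U+z$, and $g_{H+t_1+t_2}(s)\ge\mu(s)$.

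It follows that $g_{H+t_i}(s)\ge0$ for both $i$, and equality holds by Claim \ref{both}. Thus $\mu(s)\le\mu(s,t_i)\le\mu(t_i)$. Moreover $N(y_i)\cap N[s]=\{t_i\}$, since the edge $t_is$ is not shared. So $(H,\{t_1,t_2\},s)$ is a fork with the same tips and feet.

If this fork is not as required, then $H+t_1+t_2+s$ forces a vertex adjacent to both tips. That vertex is $z$, as $Q$ is closed. The same argument then shows that $(H,\{t_1,t_2\},z)$ is also a fork with these tips and feet. The set $H+Q$ is not degenerate, and it differs from $V$ because $V-Q$ is a core. So it forces a vertex $w$, which has at most one neighbor in $Q$. Then $w$ is nonadjacent to some tip, and it is forced by $H+t_1+t_2+s$ or by $H+t_1+t_2+z$.
\end{proof}

By Claim \ref{choice} and symmetry, we may assume that $H+U+z$ forces a vertex $w\not\sim t_2$. Then $g_{H+U}(w)\ge0$. Equality holds, as otherwise the star $(H,U\cap N(w),w)$ violates Claim \ref{both}. Hence $w\sim z$ and $\mu(w)=\mu(w,z)\le\mu(z)$.

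The set $U'=U-t_2+w$ is free over $H$. By \eqref{two}, we have $g_{H+U'}(z)=\mu(w,z)>0$, and $y_2$ has no neighbor in $U'+z$. So $(H-y_2,U',z)$ is a minimum star by Claim \ref{delete}. Apply Claim \ref{fork} to it, with the loose vertex $y_1$ and its neighbor $t_1$. Let $t$ be a tip of the resulting fork, $y$ its foot, and $q$ the associated vertex.

Suppose that $q=z$. If $t\notin U'$, then $\mu(t)=\mu(t,z)\le\mu(z)$. If $t\in U'$, then $t=w$, because $g_{H-y_2}(t)<0$ while $g_{H-y_2}=0$ on $U-t_2$. Either way $\mu(t)\le\mu(z)\le\mu(t_2)$.

Suppose that $q\ne z$, so that $zt_1q$ is a triangle. Since $z$ is tight, $zqty$ is not a quadrilateral. Hence $y\not\sim z$, and so $y\sim q$. Claim \ref{light} gives $\mu(t)=\mu(t,q)<\mu(t_1)$.

The new fork has at most one tip of each kind. Its cost is therefore at most
\[
3^{\mu(t_2)}+3^{\mu(t_1)-1}<3^{\mu(t_1)}+3^{\mu(t_2)}.
\]
This contradiction completes the proof of Theorem \ref{main}. \qed

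\end{document}
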